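\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Can}{\mathfrak C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\title{Every Copy of a Higman--Thompson Group in $V$ Is Undistorted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thompson's group $V$ consists of the homeomorphisms of the Cantor set which are locally
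given by prefix replacements. It contains Thompson's groups $F$ and $T$ and all the
Higman--Thompson groups $F_{n,r}$, $T_{n,r}$, $V_{n,r}$. Answering a question of Guba,
Sapir and Brin, Golan proved that $F$ has no distorted subgroup isomorphic to $F$. We prove
that every subgroup of $V$ isomorphic to any Higman--Thompson group is undistorted in $V$.
Consequently, all embeddings between Higman--Thompson groups are quasi-isometric, and every
copy of $F$ in a finitely generated diagram group is undistorted. More generally, if a
finitely generated micro-supported subgroup of $V$ is undistorted, then so is every
subgroup of $V$ isomorphic to it.
\end{abstract}

\section{Introduction}

Let $\Can=\{0,1\}^{\mathbb N}$. Thompson's group $V$ consists of the homeomorphisms of
$\Can$ which, near every point, have the form $u\xi\mapsto v\xi$ for some finite words
$u,v$. Thompson's groups $F$ and $T$ are the subgroups preserving, respectively, the
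lexicographic order and the associated cyclic order \cite{CFP}. Working instead with $r$
copies of the $n$-ary Cantor set, where $n\geq2$ and $r\geq1$, gives the
\emph{Higman--Thompson groups} $F_{n,r}\leq T_{n,r}\leq V_{n,r}$ \cite{Higman,Brown}. They
are finitely generated, and they all embed in $V$.

For nonnegative functions $\varphi,\psi$ on the same set, $\varphi\preceq\psi$ means that
$\varphi\leq C\psi+C$ for some constant $C$. The word length $|g|_G$ in a finitely generated
group $G$ is taken with respect to any finite generating set; the choice does not affect
such comparisons. A homomorphism $\psi:G\to L$ of finitely generated groups always
satisfies $|\psi(g)|_L\preceq|g|_G$. A finitely generated subgroup $H\leq G$ is
\emph{undistorted} if $|h|_H\preceq|h|_G$ on $H$, and \emph{distorted} otherwise.

Many particular subgroups of Thompson's groups are known to be undistorted. These include
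certain copies of $F^k\times\Z^m$, $F_{n,1}$ and $\Z\wr\Z$ in $F$
\cite{Burillo,BCS,Cleary}, the standard copies of $F$ in $T$ and in $V$
\cite{BCST,Birget}, certain copies of $T_{n,1}$ in $T$ \cite{Sheng}, and all finitely
generated closed subgroups of $F$ \cite{GPS}. There are also many distorted subgroups,
both in $F$ \cite{GubaSapir,DO} and in $V$ \cite{Birget}.

Much less is known about arbitrary embeddings. The question whether $F$ has a distorted
subgroup isomorphic to $F$, due to Guba, Sapir and Brin
\cite[Problem~6.10(a)]{Sapir}, was recently answered in the negative by Golan
\cite{Golan}. Her proof combines the theorem on closed subgroups with a semiconjugacy
theorem for actions on the line from \cite{BMRT}. Hyde, Skipper and Zaremsky \cite{HSZ}
constructed semiconjugacies for all copies of $F$ in $V$. We extend Golan's theorem in both
the subgroup and the ambient group.

\begin{theorem}\label{thm:main}
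Let $G$ be any of the groups $F_{n,r}$, $T_{n,r}$, $V_{n,r}$. The image of every injective
homomorphism $G\to V$ is undistorted in $V$.
\end{theorem}

This includes the copies of $V$ in itself. In that case counting carets is not enough,
since the word length of an element of $V$ with $\nu$ carets can be of order $\nu$ or of
order $\nu\log\nu$ \cite{Birget}; see also \cite{BF}.

\begin{corollary}\label{cor:ambient}
Let $L$ be a finitely generated group admitting a homomorphism to $V$ whose kernel contains
no copy of $F$. Then every subgroup of $L$ isomorphic to a Higman--Thompson group is
undistorted in $L$. In particular, this holds if $L$ is a Higman--Thompson group, a finitely
generated subgroup of $V$, a finitely generated diagram group, or the braided Thompson
group $BV$.
\end{corollary}

Some restriction on $L$ is needed, because $F$ has distorted copies in
$\operatorname{Aut}(F)$ \cite{BC} and in the Stein group $F(2,3)$ \cite{Wladis}. Together
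with Corollary~\ref{cor:ambient}, the latter fact gives another proof of the theorem of
\cite{HSZ} that $F(2,3)$ does not embed in $V$.

Theorem~\ref{thm:main} is a case of a more general statement. Write $\supp(f)$ for the
closure of the set of points moved by $f$. A subgroup $G\leq V$ is \emph{micro-supported}
if every nonempty open subset of $\Can$ contains the support of a nontrivial element of $G$.

\begin{theorem}\label{thm:micro}
Let $G\leq V$ be finitely generated and micro-supported. Then every injective homomorphism
$\rho:G\to V$ satisfies
\[
        |g|_V\preceq|\rho(g)|_V .
\]
In particular, if $G$ is undistorted in $V$, then so is every subgroup of $V$ isomorphic
to $G$.
\end{theorem}

By \cite{GPS}, the last assertion also applies to every finitely generated closed subgroup
of $F$ which is micro-supported. Section~\ref{sec:example} shows that neither
``micro-supported'' nor ``undistorted'' can be dropped from its hypotheses, even for
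subgroups of $F$.

The proof uses no semiconjugacy and is independent of the results of \cite{Golan}. Its main
step is the following comparison theorem, which holds for every finitely generated group.

\begin{theorem}\label{thm:compare}
Let $G$ be a finitely generated group and let $\alpha,\beta:G\to V$ be homomorphisms.
Suppose that, for every finite set $P\subseteq G$,
\begin{equation}\label{eq:star}
        \bigcap_{g\in P}\supp\alpha(g)\neq\emptyset
        \quad\Longrightarrow\quad
        \bigcap_{g\in P}\supp\beta(g)\neq\emptyset .
\end{equation}
Then $|\alpha(g)|_V\preceq|\beta(g)|_V$.
\end{theorem}

\section{Preliminaries}

\subsection{Admissible words and carets}

Groups act on the left. Words are finite binary words unless stated otherwise, and $\eps$
is the empty word. The \emph{cone} of $u$ is the set $u\Can$, and its \emph{depth} is $|u|$.
The \emph{prefix replacement} $u\mapsto v$ is the map $u\xi\mapsto v\xi$ on this cone.

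Following the terminology of \cite{Golan}, we call $u$ \emph{admissible} for $f\in V$ if $f$
restricts on $u\Can$ to a prefix replacement $u\mapsto v$. We then write $f\cdot u=v$; this
notation always includes the assertion that $u$ is admissible. Since $f\cdot u=v$ implies
$f\cdot ut=vt$, the finite set $\NA(f)$ of nonadmissible words is closed under prefixes. Put
$\nu(f)=|\NA(f)|$.

A \emph{code} is a finite set of words none of which is a prefix of another. A finite
prefix-closed set $W$ is the set of non-leaf vertices of a unique binary tree of words. This
tree has $|W|$ carets and $2|W|+1$ vertices, and its leaves form a code. For $W=\NA(f)$ and
$W=\NA(f^{-1})$ we obtain the domain tree and the range tree of the reduced tree pair of $f$.
In particular, $\nu(f^{-1})=\nu(f)$.

If $w$ is admissible for $f$ but not for $hf$, then $f\cdot w\in\NA(h)$. As
$w\mapsto f\cdot w$ is injective,
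\begin{equation}\label{eq:NA}
        |\NA(hf)\setminus\NA(f)|\leq\nu(h).
\end{equation}
Hence $\nu$ is subadditive, and
\begin{equation}\label{eq:nu}
        \nu(f)\preceq|f|_V .
\end{equation}

\subsection{Germs and supports}

Two maps agree \emph{near} $x$ if they agree on a neighborhood of $x$. If the prefix
replacements $w\mapsto v$ and $w\mapsto v'$ agree near some point of $w\Can$, then $v=v'$.

For $f\in V$, the complement of $\supp(f)$ is the set of points near which $f$ is the
identity. Thus $\supp(f)$ is the union of the cones of those leaves $u$ of the domain tree
for which $f\cdot u\neq u$, and it is clopen. The points moved by $f$ form a dense open
subset of $\supp(f)$. Therefore, if the supports of finitely many elements of $V$ have a
common point, then some point is moved by all these elements.

\subsection{The Higman--Thompson groups}\label{sec:HT}

Fix $n\geq2$, and let $X_k$ be the disjoint union of an ordered list of $k$ copies of
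$\{0,\ldots,n-1\}^{\mathbb N}$. An element of $V_{n,r}$ is a homeomorphism of $X_r$ given by
a \emph{forest pair} $(R,R')$. Here $R$ and $R'$ are finite $n$-ary forests with $r$ roots,
whose leaves are labelled bijectively by the same set, and each leaf of $R$ is sent by prefix
replacement to the leaf of $R'$ with the same label. The element lies in $F_{n,r}$,
respectively $T_{n,r}$, if the labels occur in the same order, respectively the same cyclic
order. Splitting a root into its children shows that these groups depend only on $r$ modulo
$n-1$. We therefore assume throughout that $1\leq r\leq n-1$.

Fix binary trees with leaves $u_1,\ldots,u_r$ and $v_0,\ldots,v_{n-1}$, listed from left to
right. Identify $X_r$ with $\Can$ by sending the point $i_1i_2\cdots$ of the $j$th copy to
$u_jv_{i_1}v_{i_2}\cdots$. This gives the \emph{standard copies} of $F_{n,r}$, $T_{n,r}$ and
$V_{n,r}$ in $V$. They are micro-supported, since every $n$-ary cone supports a copy of
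$F_{n,1}$. A forest $R$ becomes a binary tree $\overline R$: the roots are joined by the
first fixed tree, and every $n$-ary caret is replaced by the second.

\section{Rows of trees and word metrics}

\subsection{Moves}

A \emph{row} is a finite, possibly empty, sequence of finite rooted planar $n$-ary trees
whose leaves carry distinct labels. We write rows by juxtaposition. There are three kinds
of \emph{moves}, which may be made anywhere in a row. A \emph{split} replaces a tree having
more than one leaf by the $n$ subtrees of its root, a \emph{merge} is the inverse of a
split, and a \emph{swap} exchanges two adjacent trees. Let $d_n(R,R')$ be the least number
of moves turning $R$ into $R'$, and put $d=d_2$.

From a binary row one can erase a leaf, suppressing its parent if it has one. This turns
each move into a move or into no change. One can also replace a leaf by a tree, and this
turns moves into moves. Thus:
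\begin{equation}\label{eq:subst}
\text{substituting a possibly empty tree for each label does not increase $d$.}
\end{equation}

For a code $B$, let $\tau(B)$ be the tree of all prefixes of words in $B$, with the vertices
having only one child suppressed and with the leaves labelled by $B$. If $B=\emptyset$, it
is the empty row. When all words of $B$ are admissible for $f$, put
$fB=\{f\cdot w:w\in B\}$; the word $f\cdot w$ inherits the label of $w$. Let $B[p]$ be the
set of words of $B$ beginning with $p$. Then
\begin{equation}\label{eq:one-split}
        d\bigl(\tau(B[p]),\,\tau(B[p0])\,\tau(B[p1])\bigr)\leq1\qquad(p\notin B).
\end{equation}

\begin{lemma}\label{lem:words-to-moves}
There is a constant $C$ such that $d(\tau(B),\tau(fB))\leq C|f|_V$ for every $f\in V$ and
every code $B$ of words admissible for $f$.
\end{lemma}

\begin{proof}
Write $f$ as a shortest product of generators and their inverses. Appending $0^m$ to all
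words of $B$ changes neither tree, and for large $m$ it makes these words admissible for
every partial product. So we may assume that $f$ is a generator or the inverse of one. Let
$u_1,\ldots,u_k$ be the leaves of its domain tree. By \eqref{eq:one-split}, at most $k-1$
splits turn $\tau(B)$ into $\tau(B[u_1])\cdots\tau(B[u_k])$. Since
$\tau(B[u_i])=\tau((fB)[f\cdot u_i])$, at most $k^2$ swaps and $k-1$ merges then produce
$\tau(fB)$.
\end{proof}

\subsection{From moves to words}

Let $e:X_1\to X_n$ send $i\xi$ to the point $\xi$ of the $(i+1)$st copy, and let
$c:X_2\to X_2$ exchange the two copies. An \emph{elementary map} is a homeomorphism
\[
        \id_p\oplus\mu\oplus\id_{p'}:X_k\longrightarrow X_{k'},
        \qquad \mu\in\{e,e^{-1},c\},
\]
where $\oplus$ denotes juxtaposition and $\id_p$ is the identity of $X_p$. We call $p$ its
\emph{position}. A row of $k$ trees identifies $X_k$ with a union of copies of $X_1$ indexed
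by the labels, and a move changes this identification by an elementary map. Hence the element
with forest pair $(R,R')$ is a composite of $d_n(R,R')$ elementary maps.

The reordering in the next proof is familiar from the theory of diagram groups; compare the
enumeration of cells in \cite{GPS}.

\begin{lemma}\label{lem:sweep}
There is a constant $C=C(n,r)$ such that $|f|_{V_{n,r}}\leq C\ell$ whenever $f\in V_{n,r}$
is a composite of $\ell$ elementary maps. If none of them is a swap, then
$|f|_{F_{n,r}}\leq C\ell$.
\end{lemma}

\begin{proof}
Let $f=m_\ell\cdots m_1$, where $\ell\geq1$ and $m_j$ has position $p_j$. If
$p_{j+1}\leq p_j-n$, then $m_{j+1}$ involves only copies to the left of those involved in
$m_j$, so the two operations can be performed in the opposite order. This decreases
$(p_1,\ldots,p_\ell)$ lexicographically. We may therefore assume that $p_{j+1}>p_j-n$ for
all $j$. Since $p_1,p_\ell<r$,
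\begin{equation}\label{eq:variation}
        \sum_j|p_{j+1}-p_j|\leq r+2n\ell .
\end{equation}

Every $X_k$ that occurs has $k\equiv r\pmod{n-1}$, and hence $k\geq r$. For such $k$ define
$\eta_k:X_k\to X_r$ by $\eta_r=\id$ and
$\eta_{k+n-1}=\eta_k\circ(\id_{k-1}\oplus e^{-1})$. For $m:X_k\to X_{k'}$ put
$[m]=\eta_{k'}m\eta_k^{-1}$, so that $f=[m_\ell]\cdots[m_1]$. If $m$ is an elementary map
with $p'\geq1$, then $[m\oplus\id_{n-1}]=[m]$. Thus the elements $[m]$, with $m$ elementary
of position at most $n-1$, form a finite set $\Sigma$. For the same reason
$z=[e\oplus\id_{p'}]$ does not depend on $p'\geq1$.

If $m:X_k\to X_{k'}$ has position at least $1$, then
\[
        (e\oplus\id_{k'-1})\circ m=(\id_{n-1}\oplus m)\circ(e\oplus\id_{k-1}),
\]
and so $[\id_{n-1}\oplus m]=z[m]z^{-1}$. It follows that
$[m_j]=z^{k_j}\sigma_jz^{-k_j}$, where $\sigma_j\in\Sigma$ and
$k_j=\max\{0,\lceil p_j/(n-1)\rceil-1\}$. We have $k_1=k_\ell=0$ and
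$|k_{j+1}-k_j|\leq|p_{j+1}-p_j|$. By \eqref{eq:variation}, $f$ is a word of length at most
$\ell+r+2n\ell$ in $\Sigma\cup\{z^{\pm1}\}$. If there are no swaps, all letters of this word
belong to $F_{n,r}$.
\end{proof}

\subsection{The standard copies}

\begin{proposition}\label{prop:standard}
The standard copies of $F_{n,r}$, $T_{n,r}$ and $V_{n,r}$ are undistorted in $V$.
\end{proposition}

\begin{proof}
To each binary tree $t$ we assign a row $\Theta(t)$ of at most $n-1$ trees, each $n$-ary. A
single leaf is assigned to itself. If the root of $t$ has subtrees $t_0,t_1$, form the row
$\Theta(t_0)\Theta(t_1)$ and, if it has at least $n$ trees, merge the first $n$. Extend
$\Theta$ to rows by juxtaposition. A binary move changes $\Theta$ by at most $(n-1)^2$ moves.
Moreover, $\Theta(\overline R)=R$ for every $n$-ary forest $R$ with $r\leq n-1$ roots. So if
$f$ has forest pair $(R,R')$, Lemmas~\ref{lem:sweep} and~\ref{lem:words-to-moves} give
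\[
        |f|_{V_{n,r}}\preceq d_n(R,R')\leq(n-1)^2d(\overline R,\overline{R'})\preceq|f|_V .
\]

It remains to show that $F_{n,r}$ and $T_{n,r}$ are undistorted in $V_{n,r}$. Let $\nu_n(f)$
be the number of carets in either forest of the reduced pair of $f$. As in \eqref{eq:nu},
$\nu_n(f)\preceq|f|_{V_{n,r}}$. An element $f\in F_{n,r}$ is a composite of $2\nu_n(f)$
splits and merges, so Lemma~\ref{lem:sweep} applies.

An element $f\in T_{n,r}$ consists of $\nu_n(f)$ splits, an exchange of two blocks of copies
of $X_1$, and $\nu_n(f)$ merges. Merge each block down to at most $n-1$ copies before the
exchange, and split it again afterwards. This gives $f=m'\gamma m$, where $\gamma$ cyclically
permutes the copies in some $X_k$ with $k\leq2(n-1)$, and $m,m'$ are composites of
$O(\nu_n(f)+1)$ splits and merges. In the notation of the preceding proof,
$f=[m'][\gamma][m]$. The middle factor belongs to a finite subset of $T_{n,r}$, and the other
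two have length $O(\nu_n(f)+1)$ in $F_{n,r}$ by Lemma~\ref{lem:sweep}.
\end{proof}

\subsection{Distributing a code along a tree}

For a code $B$, let $\pi(B)$ be the number of words which are prefixes of words in $B$,
including the words of $B$ themselves. Suppose that all words of $B$ are admissible for $h$.
Then $h$ matches the prefixes of $B$ admissible for $h$ bijectively with the prefixes of $hB$
admissible for $h^{-1}$. Hence
\begin{equation}\label{eq:pi}
        |\pi(hB)-\pi(B)|\leq\nu(h).
\end{equation}
The next lemma is the usual amortized estimate for merging tries in computer science.

\begin{lemma}\label{lem:merge}
If a code $B$ is the disjoint union of $B'$ and $B''$, then
\[
        d\bigl(\tau(B')\tau(B''),\,\tau(B)\bigr)\leq4\bigl(\pi(B')+\pi(B'')-\pi(B)\bigr).
\]
\end{lemma}

\begin{proof}
The right side is four times the number of common prefixes of $B'$ and $B''$. We use
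induction on the maximal length of a word in $B$, and may assume that $B'$ and $B''$ are
nonempty. Then $\eps$ is a common prefix, and $\eps\notin B$. At most two splits and one swap
turn $\tau(B')\tau(B'')$ into
\[
        \tau(B'[0])\,\tau(B''[0])\,\tau(B'[1])\,\tau(B''[1]).
\]
Apply the induction hypothesis to $B[0]$ and $B[1]$ with their first letters removed. It
produces $\tau(B[0])\tau(B[1])$ at a cost of at most four moves for each nonempty common
prefix. At most one merge finishes the proof.
\end{proof}

\begin{proposition}\label{prop:route}
For every finite set $\Sigma\subseteq V$ there is a constant $C$ with the following property.
Let $\cT$ be a binary tree of words with leaves $u_0,\ldots,u_N$, from left to right. Let
$f_p\in V$, for $p\in\cT$, satisfy $f_\eps=1$ and $f_{pi}f_p^{-1}\in\Sigma$ for every child
$pi$ of $p$. Let $B=B_{u_0}\sqcup\cdots\sqcup B_{u_N}$ be a code of words admissible for every
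$f_p$. Then
\[
        d\bigl(\tau(B),\,\tau(f_{u_0}B_{u_0})\cdots\tau(f_{u_N}B_{u_N})\bigr)
        \leq CN+4\sum_{j=0}^N\pi(f_{u_j}B_{u_j}).
\]
\end{proposition}

\begin{proof}
For $p\in\cT$, let $B_p$ be the union of the sets $B_u$ over the leaves $u$ beginning with
$p$, and put $A_p=f_pB_p$. If $p$ is not a leaf, then $A_p=f_pB_{p0}\sqcup f_pB_{p1}$, and
$A_{pi}$ is the image of $f_pB_{pi}$ under an element of $\Sigma$ for which all its words are
admissible. By Lemmas~\ref{lem:merge} and~\ref{lem:words-to-moves} and by \eqref{eq:pi},
\[
        d\bigl(\tau(A_p),\,\tau(A_{p0})\tau(A_{p1})\bigr)
        \leq C+4\bigl(\pi(A_{p0})+\pi(A_{p1})-\pi(A_p)\bigr),
\]
where $C$ depends only on $\Sigma$. The sum of these bounds over the $N$ non-leaf vertices
telescopes.
\end{proof}

\section{Regular sets and local formulas}\label{sec:local}

\subsection{Regular sets}

The \emph{section} of $A\subseteq\Can$ at a word $w$ is $A|_w=\{\xi:w\xi\in A\}$. Call $A$
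\emph{regular} if it has only finitely many distinct sections. Clopen sets and complements of
regular sets are regular. If $f\cdot w=v$, then $(f^{-1}A)|_w=A|_v$, so $V$ preserves
regularity. The sections of finitely many regular sets generate a finite Boolean algebra
which is closed under taking sections.

Consider a finite directed graph, possibly with multiple edges, whose edges are labelled by
elements of $V$. A \emph{run} is a finite or infinite path with vertices $a_0,a_1,\ldots$,
together with points $x_0,x_1,\ldots$ of $\Can$, such that the label of the edge used from
$a_j$ to $a_{j+1}$ sends $x_j$ to $x_{j+1}$. Runs of length zero are allowed. The following
lemma is a version, for infinite stacks, of the regularity of reachability sets of pushdown
systems \cite{BEM}.

\begin{lemma}\label{lem:regular}
For each vertex $a$ let $A_a$ be a regular set, and call a pair $(a,x)$ \emph{marked} if
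$x\in A_a$. Then the following sets are regular:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item the set of $x$ such that some finite run from $(a,x)$ ends at a marked pair;
\item the set of $x$ such that some infinite run from $(a,x)$ consists of marked pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
In either case, denote the set by $W_a$. Choose $D$ so that all words of length at least $D$
are admissible for all labels. The sections of the sets $A_a$, together with the sets
$W_a|_p$ for $|p|<D$, generate a finite Boolean algebra. It suffices to prove that every
section $W_a|_w$ is a union of its atoms.

Let $\xi,\xi'$ lie in the same atom, and take a run witnessing $w\xi\in W_a$. Start with
$w_0=w$. As long as the current pair is $(a_j,w_j\xi)$ with $|w_j|\geq D$, the next pair is
$(a_{j+1},w_{j+1}\xi)$, where the label of the edge acts as $w_j\mapsto w_{j+1}$. The same
edges give a run through the pairs $(a_j,w_j\xi')$, and the two runs are marked at the same
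times. If $|w_j|$ never drops below $D$, the second run witnesses $w\xi'\in W_a$. Otherwise
let $j$ be the first index with $|w_j|<D$. Then $\xi\in W_{a_j}|_{w_j}$, and hence
$\xi'\in W_{a_j}|_{w_j}$. Continuing the second run by a witness for this fact again shows
that $w\xi'\in W_a$.
\end{proof}

\subsection{The automaton of a homomorphism}

Let $G$ have a finite symmetric generating set $S$, and let $\beta:G\to V$ be a homomorphism.
For a word $u$, put
\[
        H_u=\{g\in G:\beta(g)\cdot u=u\}.
\]
We attach to $\beta$ a finite automaton labelled by elements of $G$. It is a variant of the
Stallings $2$-core, which is due to Guba and Sapir and was developed for subgroups of $F$ in
\cite{GS,GPS}. Related finiteness properties of subgroups of $V$ appear in \cite{HSZ,BDPR}.

Write $u\sim v$ if $\beta(g)\cdot u=v$ for some $g\in G$. This is an equivalence relation, and
$u\sim v$ implies $ui\sim vi$. Call $u$ \emph{rigid} if it is admissible for every element of
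$\beta(G)$. Rigidity is invariant under $\sim$ and passes to extensions of a word. If $u$ is
not rigid, apply generators one at a time to $u$ until admissibility first fails. This shows
that $u$ is equivalent to a word in the finite set $\bigcup_{s\in S}\NA(\beta(s))$.
Consequently, the empty word and the children of nonrigid words lie in finitely many classes.
Let $Q$ be a set of representatives of these classes, with $\eps\in Q$.

For a nonrigid $a\in Q$ and $i\in\{0,1\}$, let $\delta(a,i)\in Q$ represent the class of
$ai$, and choose $h_{a,i}\in G$ with $\beta(h_{a,i})\cdot ai=\delta(a,i)$. For a rigid
$a\in Q$, put $\delta(a,i)=a$ and $h_{a,i}=1$. Extend these definitions to words by
\[
        \delta(a,\eps)=a,\quad h_{a,\eps}=1,\quad
        \delta(a,ti)=\delta(\delta(a,t),i),\quad h_{a,ti}=h_{\delta(a,t),i}\,h_{a,t}.
\]
Finally, put $q(u)=\delta(\eps,u)$ and $g_u=h_{\eps,u}$. Then
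\begin{equation}\label{eq:cocycle}
        q(ut)=\delta(q(u),t),\qquad g_{ut}=h_{q(u),t}\,g_u .
\end{equation}

\begin{lemma}\label{lem:automaton}
For every word $u$ we have $g_uH_ug_u^{-1}=H_{q(u)}$. If $\beta(g)\cdot u=v$, then
$q(u)=q(v)$ and $g_vgg_u^{-1}\in H_{q(u)}$.
\end{lemma}

\begin{proof}
Let $u^\circ$ be the shortest rigid prefix of $u$ if $u$ is rigid, and let $u^\circ=u$
otherwise. Induction on $|u|$ gives
\[
        \beta(g_u)\cdot u^\circ=q(u).
\]
Suppose that $\beta(g)\cdot u=v$. If $u=u't$ with $u'$ rigid, then $v=(\beta(g)\cdot u')t$,
and $\beta(g)\cdot u'$ is rigid. The same holds for $g^{-1}$, so
$\beta(g)\cdot u^\circ=v^\circ$. Thus $q(u)$ and $q(v)$ are equivalent, hence equal, and
$g_vgg_u^{-1}\in H_{q(u)}$. Taking $v=u$ shows that $H_u=H_{u^\circ}$, which gives the first
assertion.
\end{proof}

\subsection{Local formulas for a second homomorphism}

Now let $\alpha:G\to V$ be a homomorphism satisfying \eqref{eq:star}, and put
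$f_u=\alpha(g_u)$.

\begin{proposition}\label{prop:local}
There are regular sets $Z_a$, $a\in Q$, such that the sets $Z(u)=f_u^{-1}Z_{q(u)}$ have the
following properties.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $Z(\eps)=\Can$, and $Z(u)\subseteq Z(u0)\cup Z(u1)$ for every word $u$.
\item If $\beta(g)\cdot u=v$, then $f_v\,\alpha(g)$ agrees with $f_u$ near every point of
$Z(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $b\in Q$, let
\[
        L_b=\{g_vsg_u^{-1}:s\in S,\ \beta(s)\cdot u=v,\ q(u)=b\}.
\]
By Lemma~\ref{lem:automaton}, $L_b\subseteq H_b$. Let $E_b$ be the set of points lying in the
support of no element of $\alpha(L_b)$. Let $\Gamma$ be the graph on $Q$ with an edge from $a$
to $\delta(a,i)$ labelled $\alpha(h_{a,i})$, for every $a\in Q$ and $i\in\{0,1\}$.

We first show that $E_b$ is regular. Let $R_a$ be the finite subset of $L_a$ obtained by
requiring $u$ to be a leaf of the domain tree of $\beta(s)$. Every word admissible for
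$\beta(s)$ extends such a leaf. Hence \eqref{eq:cocycle} and Lemma~\ref{lem:automaton} give
\[
        L_b=\{h_{a,t}\,c\,h_{a,t}^{-1}:a\in Q,\ c\in R_a,\ \delta(a,t)=b\}.
\]
Put $O_a=\bigcup_{c\in R_a}\supp\alpha(c)$, which is clopen. Then $x\notin E_b$ if and only if
$\alpha(h_{a,t})^{-1}x\in O_a$ for some $a,t$ with $\delta(a,t)=b$. Now apply
Lemma~\ref{lem:regular}(i) to $\Gamma$ with its edges reversed and its labels inverted.

Let $Z_a$ be the set of $x$ for which some infinite run in $\Gamma$ from $(a,x)$ visits only
pairs $(b,x')$ with $x'\in E_b$. It is regular by Lemma~\ref{lem:regular}(ii). By
\eqref{eq:cocycle}, $x\in Z(u)$ if and only if there is $y\in\Can$ such that
\begin{equation}\label{eq:run}
        f_{ut}(x)\in E_{q(ut)}\qquad\text{for every prefix $t$ of $y$}.
\end{equation}
In particular, $Z(u)\subseteq Z(u0)\cup Z(u1)$.

To prove that $Z(\eps)=\Can$, fix $x\in\Can$. By \eqref{eq:star} and compactness, there is a
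point $y$ which lies in $\supp\beta(g)$ for every $g$ with $x\in\supp\alpha(g)$. Let $t$ be a
prefix of $y$. Lemma~\ref{lem:automaton} gives $g_t^{-1}L_{q(t)}g_t\subseteq H_t$. For every
$g\in H_t$, the map $\beta(g)$ is the identity near $y$, so $\alpha(g)$ is the identity near
$x$. Hence $f_t(x)\in E_{q(t)}$. This is \eqref{eq:run} for $u=\eps$, and (a) follows.

For (b), let $x\in Z(u)$, choose $y$ as in \eqref{eq:run}, and write $g=s_m\cdots s_1$ with
$s_j\in S$. If $t$ is a sufficiently long prefix of $y$, the words
\[
        u_0=ut,\qquad u_j=\beta(s_j)\cdot u_{j-1}\quad(1\leq j\leq m)
\]
are all defined, and $u_m=vt$. By Lemma~\ref{lem:automaton}, $q(u_j)=q(ut)$ for all $j$.
Therefore $g_{vt}\,g\,g_{ut}^{-1}$ is a product of the elements
$g_{u_j}s_jg_{u_{j-1}}^{-1}\in L_{q(ut)}$. By \eqref{eq:run}, its image under $\alpha$ is the
identity near $f_{ut}(x)$. Thus $f_{vt}\,\alpha(g)$ agrees with $f_{ut}$ near $x$. Since
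$q(u)=q(v)$, we may cancel $\alpha(h_{q(u),t})$ on the left by \eqref{eq:cocycle}.
\end{proof}

\section{Proof of the comparison theorem}

We keep the notation of Section~\ref{sec:local}. Let $\Sigma$ be the set of elements
$\alpha(h_{a,i})^{\pm1}$, and let $M$ be the maximum of $\nu$ on $\Sigma$. Let $\cA$ be the
finite Boolean algebra generated by all sections of the regular sets $Z_a$ and
$\alpha(h_{a,0})^{-1}Z_{\delta(a,0)}$, for $a\in Q$. Let $\kappa$ be its number of atoms.
Choose $D$ such that every clopen member of $\cA$ is a union of cones of depth $D$.

Fix $g\in G$, and put
\[
        f=\alpha(g),\qquad N=\nu(\beta(g)).
\]
Implied constants in this section do not depend on $g$. Let $\cT$ and $\cT'$ be the domain
and range trees of the reduced pair of $\beta(g)$. Let $U$ be the set of leaves of $\cT$, and
write $\bar u=\beta(g)\cdot u$ for $u\in U$. Applying \eqref{eq:NA} along the $2N$ edges of
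each tree gives
\begin{equation}\label{eq:unions}
        \Bigl|\bigcup_{p\in\cT}\NA(f_p)\Bigr|\leq2NM,\qquad
        \Bigl|\bigcup_{p\in\cT'}\NA(f_pf)\Bigr|\leq\nu(f)+2NM .
\end{equation}

\subsection{Counting carets}

\begin{lemma}\label{lem:carets}
We have $\nu(f)=O(N+1)$.
\end{lemma}

\begin{proof}
Choose a point $\xi_\omega$ in each atom $\omega$ of $\cA$. For $p\neq\eps$, let $p^-$ be the
parent of $p$. Call a word $w$ \emph{exceptional} if one of the following holds:
\begin{enumerate}[label=(\arabic*),nosep]
\item $w\in\NA(f_p)$ for some $p\in\cT$;
\item there are $p\in\cT'\setminus\{\eps\}$, a word $w'\in\NA(f_{p^-}f_p^{-1})$ and an atom
$\omega$ such that $f_pf$ agrees with $w\mapsto w'$ near $w\xi_\omega$.
\end{enumerate}
In case (2), the triple $(p,w',\omega)$ determines $w$, because $(f_pf)^{-1}$ agrees with
$w'\mapsto w$ near $w'\xi_\omega$. Together with \eqref{eq:unions}, this shows that there are
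at most $2NM(1+\kappa)$ exceptional words.

Suppose that $w$ is not exceptional. For each $u\in U$,
\[
        Z(u)|_w=Z_{q(u)}|_{f_u\cdot w}\in\cA ,
\]
and these sets cover $\Can$ by Proposition~\ref{prop:local}(a). So, given an atom $\omega$, we
can choose $u\in U$ with $w\omega\subseteq Z(u)$. By Proposition~\ref{prop:local}(b),
$f_{\bar u}f$ agrees with $w\mapsto f_u\cdot w$ near every point of $w\omega$.

Now follow the path in $\cT'$ from $\bar u$ to the root. Suppose that $p\neq\eps$ and that
$f_pf$ agrees with $w\mapsto w'$ near every point of $w\omega$. Since $w$ is not exceptional,
$w'$ is admissible for $h=f_{p^-}f_p^{-1}$. Hence $f_{p^-}f$ agrees with $w\mapsto h\cdot w'$
near every point of $w\omega$. At the root we find that $f$ agrees with a single prefix
replacement $w\mapsto w_\omega$ near every point of $w\omega$.

For a word $v$, consider the set of $\xi$ such that $f$ agrees with $w\mapsto v$ near $w\xi$.
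These sets are open and pairwise disjoint. By the preceding paragraph, they are unions of
atoms and they cover $\Can$. They are therefore clopen members of $\cA$, and so unions of
cones of depth $D$. It follows that $wt$ is admissible for $f$ whenever $|t|=D$.

Thus every word of $\NA(f)$ either has length less than $D$ or equals $wt$ with $w$
exceptional and $|t|=D$. Hence $\nu(f)\leq2^D\bigl(1+2NM(1+\kappa)\bigr)$.
\end{proof}

\subsection{Counting prefixes}

Let $B$ be the set of leaves of the tree whose non-leaf vertices are the words in
\[
        \bigcup_{p\in\cT}\NA(f_p)\ \cup\ \bigcup_{p\in\cT'}\NA(f_pf).
\]
The words of $B$ are admissible for every $f_p$ with $p\in\cT$ and for every $f_pf$ with
$p\in\cT'$. In particular they are admissible for $f$, so $(\tau(B),\tau(fB))$ is a tree pair
for $f$. By \eqref{eq:unions} and Lemma~\ref{lem:carets},
\begin{equation}\label{eq:piB}
        \pi(B)=O(N+1).
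\end{equation}

We distribute $B$ along $\cT$. Put $B_\eps=B$ and, for each non-leaf $p\in\cT$, put
\[
        B_{p0}=\{w\in B_p:w0^\infty\in Z(p0)\},\qquad B_{p1}=B_p\setminus B_{p0}.
\]
Then $B=\bigsqcup_{u\in U}B_u$. By Proposition~\ref{prop:local}(a) and induction,
$w0^\infty\in Z(p)$ for all $w\in B_p$. If $u\in U$ and $w\in B_u$, then $f_{\bar u}f$ and
$f_u$ agree near $w0^\infty$ by Proposition~\ref{prop:local}(b), and $w$ is admissible for
both. Therefore
\begin{equation}\label{eq:same}
        (f_{\bar u}f)\cdot w=f_u\cdot w\qquad(u\in U,\ w\in B_u).
\end{equation}

\begin{lemma}\label{lem:prefixes}
We have $\sum_{u\in U}\pi(f_uB_u)=O(N+1)$.
\end{lemma}

\begin{proof}
For a code $A$, let $\hat\pi(A)$ count the pairs $(v,\omega)$, where $v$ is a word and
$\omega$ is an atom of $\cA$, such that $vt\in A$ for some word $t$ with $t0^\infty\in\omega$.
Then $\pi(A)\leq\hat\pi(A)\leq\kappa\pi(A)$. We need two properties of $\hat\pi$.

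First, suppose that the words of $A$ are admissible for $h\in\Sigma$. If $(v,\omega)$ is
counted for $hA$ and $v$ is admissible for $h^{-1}$, then $(h^{-1}\cdot v,\omega)$ is counted
for $A$. Hence $\hat\pi(hA)\leq\hat\pi(A)+\kappa M$.

Second, let $Z\in\cA$, and divide $A$ into $A'=\{w\in A:w0^\infty\in Z\}$ and
$A''=A\setminus A'$. Since $Z|_v\in\cA$, for $t0^\infty\in\omega$ we have $vt0^\infty\in Z$ if
and only if $\omega\subseteq Z|_v$. So no pair is counted for both $A'$ and $A''$, and
$\hat\pi(A)=\hat\pi(A')+\hat\pi(A'')$.

For a non-leaf $p\in\cT$, the division $f_pB_p=f_pB_{p0}\sqcup f_pB_{p1}$ is of this kind, with
\[
        Z=f_pZ(p0)=\alpha(h_{q(p),0})^{-1}Z_{\delta(q(p),0)}\in\cA .
\]
The two properties give
\[
        \hat\pi(f_{p0}B_{p0})+\hat\pi(f_{p1}B_{p1})\leq\hat\pi(f_pB_p)+2\kappa M .
\]
Summing over $p$ yields $\sum_{u\in U}\pi(f_uB_u)\leq\kappa\pi(B)+2\kappa MN$, and
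\eqref{eq:piB} completes the proof.
\end{proof}

\subsection{Counting moves}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $R$ be the row of the trees $\tau(f_uB_u)$, $u\in U$, in the left-to-right order of the
leaves $u$ of $\cT$. Let $R'$ be the row of the same trees in the left-to-right order of the
leaves $\bar u$ of $\cT'$. Proposition~\ref{prop:route} and Lemma~\ref{lem:prefixes} give
\[
        d(\tau(B),R)=O(N+1).
\]
Apply Proposition~\ref{prop:route} again, to the tree $\cT'$ and the code $fB$, assigning
$fB_u$ to the leaf $\bar u$. By \eqref{eq:same}, the labelled codes $f_{\bar u}(fB_u)$ and
$f_uB_u$ coincide. Hence
\[
        d(\tau(fB),R')=O(N+1).
\]

The trees $\tau(U)$ and $\tau(\beta(g)U)$ are at distance $O(|\beta(g)|_V)$ by
Lemma~\ref{lem:words-to-moves}, and $N$ splits turn each of them into its row of leaves.
Substitute $\tau(f_uB_u)$ for the leaf labelled $u$ in these two rows. By \eqref{eq:subst},
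\[
        d(R,R')\leq2N+O(|\beta(g)|_V).
\]
Since $N\preceq|\beta(g)|_V$ by \eqref{eq:nu}, Lemma~\ref{lem:sweep} with $n=2$ now gives
\[
        |\alpha(g)|_V\preceq d(\tau(B),\tau(fB))\preceq|\beta(g)|_V .\qedhere
\]
\end{proof}

\section{A common moved point}

We now verify \eqref{eq:star} for micro-supported groups. The argument is in the spirit of
the commutator lemma for confined subgroups and the non-foldable subsets of Le Boudec and
Matte Bon \cite{LBMB1,LBMB2}. We prove directly the statement that we need.

\begin{lemma}\label{lem:law}
Let a group $L$ act on a nonempty set $Y$, and let $K\leq L$ act faithfully. Let
$P\subseteq L$ be a finite set such that $gKg^{-1}$ centralizes $K$ for every $g\in P$. If
every point of $Y$ is fixed by some element of $P$, then there is $m\geq1$ such that
$[a^m,b^m]=1$ for all $a,b\in K$.
\end{lemma}

\begin{proof}
Put $n=|P|$ and $M=n^{n+1}$. Write $k^g=gkg^{-1}$, and let $K_z$ be the stabilizer of $z$ in
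$K$. If $g\in P$ fixes both $z$ and $kz$, where $k\in K$, then
\begin{equation}\label{eq:mirror}
        k^gz=gkz=kz .
\end{equation}
As $k^g$ centralizes $K$, this implies $K_{kz}=K_z$. So at most $n$ different stabilizers
occur along each $K$-orbit. Fix $y\in Y$. Then the normalizer $J$ of $K_y$ in $K$ has index at
most $n$, and therefore contains the $n!$th power of every element of $K$.

Let $a,b\in J$. Color each pair $(i,j)$, with $0\leq i\leq n$ and $0\leq j\leq M$, by an
element of $P$ fixing $a^ib^jy$. Two columns $j<j'$ are colored identically, and two rows
$i<i'$ have the same color $g$ in these columns. Put
\[
        z=a^ib^jy,\qquad k=a^{i'-i},\qquad l=a^ib^{j'-j}a^{-i}.
\]
Then $g$ fixes $z$, $kz$, $lz$ and $klz$. By \eqref{eq:mirror},
\[
        klz=k^gl^gz=k^glz=lk^gz=lkz .
\]
Since $K_z=K_y$, the elements $k$ and $l$ commute in $J/K_y$. Conjugating by $a^{-i}$ shows
that $a^{i'-i}$ and $b^{j'-j}$ commute in $J/K_y$, and hence so do $a^{M!}$ and $b^{M!}$.

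Thus, with $m=n!\,M!$, the commutator $[a^m,b^m]$ fixes $y$ for all $a,b\in K$. As $y$ is
arbitrary and $K$ acts faithfully, this commutator is trivial.
\end{proof}

For $G\leq V$ and an open set $U\subseteq\Can$, let $G_U$ be the subgroup of elements which
fix every point outside $U$. The next lemma also follows from Ab\'ert's theorem on group laws
\cite{Abert}.

\begin{lemma}\label{lem:no-law}
Let $G\leq V$ be micro-supported, let $U$ be a nonempty open set, and let $m\geq1$. Then there
are $a,b\in G_U$ with $[a^m,b^m]\neq1$.
\end{lemma}

\begin{proof}
We first show that the sizes of orbits of elements of $G_U$ are unbounded. Otherwise choose
$a\in G_U$ and $x\in U$ for which the size $\ell$ of the orbit is maximal. Take an open set
$W$ with $x\in W\subseteq U$ such that $W,aW,\ldots,a^{\ell-1}W$ are pairwise disjoint. By
maximality, $a^\ell$ fixes $W$ pointwise. Let $b\in G_W$ move a point $x'$. Then
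$(ab)^jx'=a^jbx'\neq x'$ for $1\leq j\leq\ell$, so $ab$ has a larger orbit. This is a
contradiction.

Hence there is $a\in G_U$ with $a^m\neq1$. Choose a nonempty open set $W\subseteq U$ with
$a^mW\cap W=\emptyset$. By the first paragraph applied to $W$, there is $b\in G_W$ with
$b^m\neq1$. Then $a^mb^ma^{-m}\in G_{a^mW}$ is different from $b^m$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Micro-supported groups}

We allow an additional direct factor, which is used in Corollary~\ref{cor:products}.

\begin{proposition}\label{prop:factor}
Let $G\leq V$ be finitely generated and micro-supported, let $A$ be a finitely generated
group, and let $\rho:G\times A\to V$ be a homomorphism which is injective on $G$. Then
$|g|_V\preceq|\rho(g,a)|_V$ on $G\times A$.
\end{proposition}

\begin{proof}
Let $\alpha:G\times A\to G\leq V$ be the projection. By Theorem~\ref{thm:compare}, it suffices
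to verify \eqref{eq:star} with $\beta=\rho$. Let $P\subseteq G\times A$ be a finite set for
which the supports of the elements of $\alpha(P)$ have a common point. Then some point is
moved by all these elements, so there is a cone $U$ disjoint from $\alpha(p)U$ for every
$p\in P$. Put $K=G_U\times\{1\}$. Each $pKp^{-1}$, $p\in P$, centralizes $K$, and $K$ acts
faithfully on $\Can$ through $\rho$. By Lemmas~\ref{lem:law} and~\ref{lem:no-law}, some point
of $\Can$ is moved by every element of $\rho(P)$. This point lies in all their supports.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:micro} and~\ref{thm:main}]
The inequality in Theorem~\ref{thm:micro} is the case $A=\{1\}$ of
Proposition~\ref{prop:factor}. If $G$ is undistorted in $V$, it gives
\[
        |g|_G\preceq|g|_V\preceq|\rho(g)|_V,
\]
so $\rho(G)$ is undistorted. The standard copy of each Higman--Thompson group is
micro-supported by Section~\ref{sec:HT} and undistorted by Proposition~\ref{prop:standard}.
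Theorem~\ref{thm:main} follows.
\end{proof}

\subsection{Other ambient groups and direct products}

\begin{proof}[Proof of Corollary~\ref{cor:ambient}]
Let $\psi:L\to V$ be the given homomorphism, and let $G\leq L$ be isomorphic to $F_{n,r}$,
$T_{n,r}$ or $V_{n,r}$. View $G$ in its standard action. By the classical commutator lemma,
every nontrivial normal subgroup of $G$ contains $[G_U,G_U]$ for some nonempty open set $U$;
see the introduction of \cite{LBMB1}. The group $G_U$ contains a copy of $F_{n,1}$, hence of
$F$ \cite{BCS}, and $[F,F]$ contains a copy of $F$. Therefore $G\cap\ker\psi$ is trivial. By
Theorem~\ref{thm:main},
\[
        |g|_G\preceq|\psi(g)|_V\preceq|g|_L .
\]

If $L$ embeds in $V$, the hypothesis on $L$ is clear. By a theorem of Genevois
\cite{Genevois}, every diagram group, and also each of its annular and symmetric variants,
has a homomorphism to $V$ whose kernel embeds in a right-angled Artin group. The kernel of the
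natural map $BV\to V$ is an increasing union of pure braid groups; see \cite{BBCS}. In both
cases the finitely generated subgroups of the kernel are residually finite, whereas $F$ is
not.
\end{proof}

\begin{corollary}\label{cor:products}
Let $G_1,\ldots,G_k$ be Higman--Thompson groups and let $m\geq0$. Every subgroup of $V$
isomorphic to $G_1\times\cdots\times G_k\times\Z^m$ is undistorted in $V$.
\end{corollary}

\begin{proof}
Let $\rho$ be an embedding of the product in $V$, and write $g=g_1\cdots g_kz$ with
$g_i\in G_i$ and $z\in\Z^m$. Propositions~\ref{prop:standard} and~\ref{prop:factor} give
$|g_i|_{G_i}\preceq|\rho(g)|_V$ for each $i$. Hence
\[
        |\rho(z)|_V\leq|\rho(g)|_V+\sum_i|\rho(g_i)|_V\preceq|\rho(g)|_V .
\]
The group $V$ acts properly on a CAT(0) cube complex \cite{Farley}, and in a finitely
generated group with such an action all finitely generated abelian subgroups are undistorted
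\cite{Woodhouse}. So $|z|_{\Z^m}\preceq|\rho(z)|_V\preceq|\rho(g)|_V$ as well.
\end{proof}

\subsection{The hypotheses of Theorem~\ref{thm:micro}}\label{sec:example}

The following example is based on the distortion in wreath products studied in
\cite{GubaSapir,DO}. View $F$ as acting on $[0,1]$ through binary expansions. Choose $a\in F$
moving every point of $(0,1)$ to the right, and a fundamental interval $I$ for $a$ with dyadic
endpoints. Choose $b\in F$ supported on $I$ and moving every interior point of $I$ to the
right, and a fundamental interval $J\subset I$ for $b$ with dyadic endpoints. Let $F_J\cong F$
be the group of elements supported on $J$. Put
\[
        b_i=a^iba^{-i},\qquad c_i=b_{i+1}b_i^{-1},\qquad
        H=\langle a,c_0\rangle,\qquad G=\langle H,F_J\rangle .
\]

The elements $b_i$ freely generate an abelian group, and hence so do the elements $c_i$. Thus
$H\cong\Z\wr\Z$, and there is a homomorphism $\chi:H\to\Z$ with $\chi(a)=0$ and $\chi(c_i)=1$
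for all $i$. The intervals $a^ib^jJ$ have disjoint interiors and dense union, and $H$ permutes
them faithfully and transitively. In particular, $G$ is micro-supported. Since $F_J$ preserves
each of these intervals, the action on the set of intervals gives a retraction $G\to H$, and
$\chi$ extends to $G$. The element
\[
        a^mb^ma^{-m}b^{-m}=(c_0c_1\cdots c_{m-1})^m\in H
\]
has length $O(m)$ in $F$, while $\chi$ sends it to $m^2$. So both $H$ and $G$ are distorted in
$F$, and therefore in $V$.

The group $G$ shows that a finitely generated micro-supported subgroup need not be
undistorted. The group $H$ is a distorted copy of $\Z\wr\Z$, which also has an undistorted
copy in $F$ \cite{Cleary}. So one undistorted copy does not, without micro-support, force all
copies to be undistorted.

\begin{thebibliography}{99}
\small

\bibitem{Abert} M.~Ab\'ert, \emph{Group laws and free subgroups in topological groups},
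Bull. London Math. Soc. 37 (2005), 525--534.

\bibitem{Birget} J.-C.~Birget, \emph{The groups of Richard Thompson and complexity},
Internat. J. Algebra Comput. 14 (2004), 569--626.

\bibitem{BDPR} C.~Bodart, D.~D'Angeli, D.~Perego and E.~Rodaro, \emph{A graph-theoretical
characterisation of subgroups of Thompson's group $V$}, arXiv:2608.02111.

\bibitem{BEM} A.~Bouajjani, J.~Esparza and O.~Maler, \emph{Reachability analysis of pushdown
automata: application to model-checking}, CONCUR '97, Lecture Notes in Comput. Sci. 1243,
Springer, 1997, 135--150.

\bibitem{BBCS} T.~Brady, J.~Burillo, S.~Cleary and M.~Stein, \emph{Pure braid subgroups of
braided Thompson's groups}, Publ. Mat. 52 (2008), 57--89.

\bibitem{Brown} K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44
(1987), 45--75.

\bibitem{BMRT} J.~Brum, N.~Matte Bon, C.~Rivas and M.~Triestino, \emph{Locally moving groups
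and laminar actions on the line}, arXiv:2104.14678.

\bibitem{Burillo} J.~Burillo, \emph{Quasi-isometrically embedded subgroups of Thompson's group
$F$}, J. Algebra 212 (1999), 65--78.

\bibitem{BC} J.~Burillo and S.~Cleary, \emph{The automorphism group of Thompson's group $F$:
subgroups and metric properties}, Rev. Mat. Iberoam. 29 (2013), 809--828.

\bibitem{BCS} J.~Burillo, S.~Cleary and M.~Stein, \emph{Metrics and embeddings of
generalizations of Thompson's group $F$}, Trans. Amer. Math. Soc. 353 (2001), 1677--1689.

\bibitem{BCST} J.~Burillo, S.~Cleary, M.~Stein and J.~Taback, \emph{Combinatorial and metric
properties of Thompson's group $T$}, Trans. Amer. Math. Soc. 361 (2009), 631--652.

\bibitem{BF} J.~Burillo and M.~Felipe, \emph{A note on the metric of Thompson's group $V$},
arXiv:2511.08518.

\bibitem{CFP} J.~W.~Cannon, W.~J.~Floyd and W.~R.~Parry, \emph{Introductory notes on Richard
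Thompson's groups}, Enseign. Math. 42 (1996), 215--256.

\bibitem{Cleary} S.~Cleary, \emph{Distortion of wreath products in some finitely presented
groups}, Pacific J. Math. 228 (2006), 53--61.

\bibitem{DO} T.~Davis and A.~Olshanskii, \emph{Subgroup distortion in wreath products of
cyclic groups}, J. Pure Appl. Algebra 215 (2011), 2987--3004.

\bibitem{Farley} D.~Farley, \emph{Actions of picture groups on CAT(0) cubical complexes},
Geom. Dedicata 110 (2005), 221--242.

\bibitem{Genevois} A.~Genevois, \emph{Embeddings into Thompson's groups from quasi-median
geometry}, Groups Geom. Dyn. 13 (2019), 1457--1510.

\bibitem{Golan} G.~Golan, \emph{Every copy of Thompson's group $F$ in $F$ is undistorted},
arXiv:2608.17193.

\bibitem{GS} G.~Golan and M.~Sapir, \emph{On subgroups of R.~Thompson's group $F$}, Trans.
Amer. Math. Soc. 369 (2017), 8857--8878.

\bibitem{GPS} G.~Golan-Polak and M.~Sapir, \emph{On closed subgroups of the R.~Thompson group
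$F$}, Israel J. Math. (2025); arXiv:2105.00531.

\bibitem{GubaSapir} V.~Guba and M.~Sapir, \emph{On subgroups of R.~Thompson's group $F$ and
other diagram groups}, Sb. Math. 190 (1999), 1077--1130.

\bibitem{Higman} G.~Higman, \emph{Finitely presented infinite simple groups}, Notes on Pure
Mathematics 8, Australian National University, 1974.

\bibitem{HSZ} J.~Hyde, R.~Skipper and M.~C.~B.~Zaremsky, \emph{Action graphs, semiconjugacy,
and non-embedding in Thompson's group $V$}, arXiv:2605.20564.

\bibitem{LBMB1} A.~Le Boudec and N.~Matte Bon, \emph{A commutator lemma for confined subgroups
and applications to groups acting on rooted trees}, arXiv:2006.08677.

\bibitem{LBMB2} A.~Le Boudec and N.~Matte Bon, \emph{Growth of actions of solvable groups},
arXiv:2205.11924.

\bibitem{Sapir} M.~Sapir, \emph{Some group theory problems}, Internat. J. Algebra Comput. 17
(2007), 1189--1214.

\bibitem{Sheng} X.~Sheng, \emph{Quasi-isometric embedding from the generalised Thompson's
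group $T_n$ to $T$}, arXiv:1803.00866.

\bibitem{Wladis} C.~Wladis, \emph{Thompson's group is distorted in the Thompson--Stein
groups}, Pacific J. Math. 250 (2011), 473--485.

\bibitem{Woodhouse} D.~J.~Woodhouse, \emph{A generalized axis theorem for cube complexes},
Algebr. Geom. Topol. 17 (2017), 2737--2751.

\end{thebibliography}

\end{document}
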